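\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Hilbert series of noetherian subalgebras of twisted coordinate rings}
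\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an algebraically closed field of characteristic zero, every finitely generated graded module over a right noetherian connected graded subalgebra of a twisted homogeneous coordinate ring has a rational Hilbert series. There is no restriction on the dimension and no homological hypothesis.
\end{abstract}

\maketitle

\section*{Introduction}

Let $A=k\oplus A_1\oplus A_2\oplus\cdots$ be a right noetherian connected graded algebra over a field $k$. Let $M$ be a finitely generated graded right $A$-module, with Hilbert series $h_M(t)=\sum_n(\dim_kM_n)t^n$. Stephenson and Zhang \cite{SZ} proved that $\dim_kM_n$ grows subexponentially. The series $h_M$ is rational when $A$ is commutative, when $A$ has finite global dimension, and when $A$ is noetherian and satisfies a polynomial identity \cite{Lo}. In general the following questions are long-standing (see \cite{Pi,SZ}).

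\begin{question}\label{q1}
Is $h_M$ always a rational function? In particular, is $h_A$?
\end{question}

\begin{question}\label{q2}
Is the Gelfand--Kirillov dimension of $M$ always an integer?
\end{question}

A natural place to look for a counterexample is inside the rings of Artin and Van den Bergh \cite{AV}.

\begin{definition}
Let $X$ be a projective scheme, $\varphi$ an automorphism of $X$ and $L$ an invertible sheaf. Put $L_n=L\otimes\varphi^*L\otimes\cdots\otimes(\varphi^{n-1})^*L$. The \emph{twisted homogeneous coordinate ring} is
\[
B(X,L,\varphi)=\bigoplus_{n\ge0}H^0(X,L_n),
\]
with product $a\cdot b=a\otimes(\varphi^n)^*b$ for $a$ of degree $n$.
\end{definition}

Under a suitable ampleness condition this ring is noetherian and behaves much like a commutative one \cite{AV,Ke}. Its noetherian subalgebras do not. They can fail to be strongly noetherian and can fail the Artin--Zhang condition $\chi$ \cite{Ro,KRS}, and they can be noetherian on one side only \cite{Si1}. The noetherian domains that occur have been described for curves by Artin and Stafford \cite{AS}, and for surfaces by Rogalski and Stafford \cite{RSt} and Sierra \cite{Si2}. There is no such description in dimension three or more. There the growth order of a domain $A$ of this kind is known by work of Rogalski and Zhang \cite{RZ}, but to our knowledge rationality was known only for particular constructions or under additional hypotheses.

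We answer both questions for all these subalgebras.

\begin{maintheorem}
Let $X$ be a projective scheme over an algebraically closed field of characteristic zero, $\varphi$ any automorphism of $X$, and $L$ any invertible sheaf. Let $A\subset B(X,L,\varphi)$ be a right noetherian connected graded subalgebra, and $M$ a finitely generated graded right $A$-module.
\begin{itemize}
\item The series $h_M$ is rational, and its nonzero poles are roots of unity.
\item The function $n\mapsto\dim_kM_n$ is a quasi-polynomial for large $n$. In particular, the Gelfand--Kirillov dimension of $M$ is an integer.
\end{itemize}
\end{maintheorem}

\begin{remark}
We do not assume that $A$ is generated in degree one, that it is left noetherian, or that it satisfies $\chi$. On the other hand, we do not settle Questions \ref{q1} and \ref{q2} for arbitrary algebras. The proof needs $\varphi$ to be an automorphism, and does not apply to a general birational map (see Example \ref{ex3}).
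\end{remark}

The proof avoids any classification. We spread $A$ out into a family of $A$-modules over $X$ and study its fibres, at closed and non-closed points. Section 1 sets this up. When the orbit of a point is not dense, an equivariant blow-up reduces the dimension (Section 2). When it is dense, the fibre is governed by a single Hilbert series modulo rational functions, and Riemann--Roch confines all these series to a finite-dimensional space (Section 3). Examples are given in Section 4.

\section{Twisted rings and families of modules}

All modules are graded right modules, and points of schemes need not be closed. We call a module \emph{tame} if each of its finitely generated subquotients has a rational Hilbert series. Since $A$ is right noetherian, tameness is preserved by submodules, quotients, extensions, direct sums and shifts of degree. It can be tested on finitely generated submodules, and it depends only on the components of large degree.

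Let $A^{(r)}=\bigoplus_nA_{rn}$ and $M^{(r,i)}=\bigoplus_nM_{i+rn}$. Any $A^{(r)}$-submodule $N\subset M^{(r,i)}$ equals $NA\cap M^{(r,i)}$. So $A^{(r)}$ is right noetherian, and $M^{(r,i)}$ is finitely generated if $M$ is. It follows that $M$ is tame as soon as all the $M^{(r,i)}$ are tame over $A^{(r)}$.

We shall prove, by induction on $d=\dim X$, that every $A$-module is tame. This gives the Main Theorem. Indeed, by Fatou's lemma the inverses of the nonzero poles of $h_M$ are then algebraic integers. By \cite{SZ} they and their conjugates have modulus at most $1$, so they are roots of unity by Kronecker's theorem.

\medskip

We first simplify $X$. After passing to some $A^{(r)}$, we may assume that $\varphi$ preserves each reduced irreducible component $X_i$. The product of the kernels of the maps $A\to B(X_i,L|_{X_i},\varphi)$ is nilpotent, so we may assume that $X$ is integral. Let $K=k(X)$ and $\sigma=\varphi^*$. Then $A$ lies in the skew polynomial ring $K[\theta;\sigma]$, where $\theta f=\sigma(f)\theta$:
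\[
A=\bigoplus_nV_n\theta^n,\qquad V_n\subset K,\qquad V_n\,\sigma^n(V_m)\subset V_{n+m}.
\]
The case $A=k$ is trivial. Otherwise we pass to some $A^{(r)}$ with $A_r\neq0$ and rescale $\theta$ so that $\theta\in A$. Thus $1\in V_n$ for all $n$.

The domain $A$ is right Ore. Hence the ratios $u/v$ with $u,v\in V_n$, $v\ne0$, $n\ge0$, form a field $K_A\subset K$ with $\sigma(K_A)=K_A$, and finitely many elements of $K_A$ have a common denominator. This field has a projective model on which $\sigma$ is an automorphism. To see this, take any model $Y$ of $K_A$. The closures of the general fibres of $X\dashrightarrow Y$ define an equivariant rational map $Y\dashrightarrow\operatorname{Hilb}(X)$. It is generically injective, hence birational onto its image. The closure of the image is projective and is preserved by the automorphism of $\operatorname{Hilb}(X)$ induced by $\varphi$.

We replace $X$ by a functorial resolution \cite{Ko} of this model. So from now on $X$ is smooth and connected, $1\in V_1$, and
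\begin{equation}\label{ore}
\text{for each finite-dimensional $U\subset K$ there are $c\in K^*$ and $s\ge1$ with $cU\subset V_s$.}
\end{equation}
If $d=0$ then $A\subset k[\theta]$ is commutative and there is nothing to prove. We assume $d\ge1$, and we let $\delta$ bound the degrees of a finite set of homogeneous generators of $A$. If $F$ is a subsheaf of the constant sheaf $K$, we write $\sigma F$ for the subsheaf $\varphi^*F$.

\medskip

Let $R$ be a localization of a finitely generated commutative $k$-algebra. Let $S$ be a commutative graded algebra generated over $S_0=R$ by finitely many elements of degree one, and put $Y=\Proj S$. A \emph{family} on $Y$ is a graded quasi-coherent sheaf $\cM=\bigoplus\cM_n$ with an $\cO_Y$-linear graded right action of $A$, whose sections over each affine open set $\Spec R'$ form a finitely generated $R'\otimes_kA$-module. The ring $R'\otimes_kA$ is right noetherian by Hilbert's basis theorem, so subobjects and quotients of families are families. Serre's theorems carry over (compare \cite{AZ}).

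\begin{lemma}\label{serre}
Let $\cM$ be a family on $Y$.
\begin{enumerate}
\item[(a)] $\cM$ is a quotient of a finite sum of families $\cO_Y(-b)\otimes A(-j)$ with $b\ge0$.
\item[(b)] Each $H^q(Y,\cM)$ is finitely generated over $R\otimes A$. For $l\gg0$ and $q>0$ we have $H^q(Y,\cM\otimes\cO_Y(l))=0$.
\item[(c)] If $\cM$ is the sheaf associated with a finitely generated bigraded $S\otimes A$-module $\bigoplus_lM^l$, then $M^l\to H^0(Y,\cM\otimes\cO_Y(l))$ is bijective for $l\gg0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Finitely many of the coherent sheaves $\cM_n$ generate $\cM$, which gives (a). Assertion (b) holds for the families in (a), and follows in general by descending induction on $q$. Assertion (c) holds for free modules, and follows in general from (b) and a finite presentation.
\end{proof}

Suppose now that $Y$ is integral with function field $K$. It carries the family
\[
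\cR_Y=\bigoplus_nV_n\cO_Y,
\]
where $v\theta^j$ acts on the component of degree $n$ as multiplication by $\sigma^n(v)$. We write $\cR=\cR_X$. This is the sheaf underlying the bimodule algebras of \cite{AV,KRS}. For $m\ge0$ we place $\sigma^m\cR_j$ in degree $m+j$; since $1\in V_m$, this makes $\sigma^m\cR$ a subfamily of $\cR$.

We call a point $y\in Y$ \emph{tame} if the fibre $\cR_Y(y)=\cR_Y\otimes k(y)$ is a tame $A$-module. The fibre at the generic point contains $A$. \emph{It is therefore enough to prove that every point of $X$ is tame.}

We call a family $\cM$ \emph{admissible} if each stalk $\cM_y$ is a subquotient of a finite direct sum of copies of $(\cR_Y)_y$.

\begin{lemma}\label{devissage}
If $\cM$ is admissible and all points of its support are tame, then all the $A$-modules $H^q(Y,\cM)$ are tame.
\end{lemma}

\begin{proof}
By \v Cech cohomology it suffices to treat the module $M$ of sections over an affine open set $\Spec R'$. Let $\fp$ be maximal among the annihilators in $R'$ of nonzero homogeneous elements of $M$. Then $\fp$ is prime, and the submodule killed by $\fp$ is torsion-free over $R'/\fp$. As $M$ is noetherian, it has a finite filtration whose factors are modules $M'$ of this kind, with $\fp$ in the support of $M$.

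Such a factor embeds in $M'_\fp$. Write $M'_\fp=N/N'$ with $N\subset F=(\cR_Y)_\fp^{\oplus a}$. The Rees ring of $\fp$ in $R'_\fp\otimes A$ is right noetherian, so the Artin--Rees lemma gives $N\cap\fp^lF\subset\fp N\subset N'$ for some $l$. Thus $M'_\fp$ is a subquotient of $F/\fp^lF$. The latter has a finite filtration by quotients of direct sums of copies of $\cR_Y(\fp)$.
\end{proof}

We also record the following reduction.
\begin{equation}\label{veronese}
\text{If all points in the $\varphi$-orbit of $z$ are tame for $A^{(r)}$, then $z$ is tame for $A$.}
\end{equation}
Indeed, $A^{(r,i)}$ is generated over $A^{(r)}$ by finitely many elements $v\theta^j$. So $\cR^{(r,i)}$ is a quotient of a finite sum of families $\sigma^j\cR^{(r)}$. The fibre of $\sigma^j\cR^{(r)}$ at $z$ is, up to a shift, the fibre of $\cR^{(r)}$ at $\varphi^j(z)$.

\medskip

We end this section with two facts about orbits. Let $\Omega(z)$ be the closure of $\{\varphi^m(z):m\in\ZZ\}$. Its irreducible components are permuted cyclically by $\varphi$. If $\varphi^r$ fixes them, then the closure of $\{\varphi^{rm}(z):m\ge0\}$ is one of them.

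Bell, Ghioca and Tucker \cite{BGT} proved that, for an \'etale endomorphism $\varphi$ of a complex quasi-projective variety, a complex point $z$ and a closed subset $D$, the set $\{m\ge0:\varphi^m(z)\in D\}$ is the union of a finite set and finitely many arithmetic progressions. By the Lefschetz principle this applies to our possibly non-closed points. So, on any projective variety with an automorphism,
\begin{equation}\label{dml}
\text{if $D$ is closed and contains no component of $\Omega(z)$, then $\varphi^m(z)\notin D$ for $m\gg0$.}
\end{equation}

The second fact is a uniform version of the Skolem--Mahler--Lech theorem for ideals of Bell and Lagarias \cite{BL}. It is proved by the same $p$-adic method.

\begin{lemma}\label{padic}
For each $\eta\in X$ there is $r\ge1$ such that, for every ideal sheaf $I\subset\cO_X$ and every infinite set $\Sigma\subset r\ZZ$,
\[
\sum_{m\in\Sigma}(\sigma^mI)_\eta=\sum_{m\in r\ZZ}(\sigma^mI)_\eta .
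\]
The same then holds for every multiple of $r$.
\end{lemma}

\begin{proof}
Put $\kappa=k(\eta)$ and let $y\in X(\kappa)$ be the tautological point. The completed local ring $\widehat\cO$ of $X_\kappa$ at $y$ is faithfully flat over $\cO_{X,\eta}$. So it suffices to find $r$ such that, for every $I$ and every ideal $J\subset\widehat\cO$, the set of $j\in\ZZ$ with $(\sigma^{rj}I)\widehat\cO\subset J$ is finite or equal to $\ZZ$.

Embed $X$ in a projective space. Choose a finitely generated subring $\Lambda\subset\kappa$ over which $X$ has a smooth projective model and $\varphi^{\pm1}$ and $y$ are defined. By \cite{Ca}, $\Lambda$ embeds in $\ZZ_p$ for some prime $p\ge3$. Take a standard affine chart containing the reduction of $y$, with coordinates $x_i$, numbered so that $x_1,\dots,x_d$ are \'etale coordinates at that point. The functions $u_i=(x_i-x_i(y))/p$, $i\le d$, identify the residue disc of $y$ with $\ZZ_p^d$, and all the $x_i$ belong to the Tate algebra $\ZZ_p\langle u\rangle$.

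Some iterate of $\varphi$ preserves the disc. It is given by an element of $\ZZ_p\langle u\rangle^d$ which is affine and invertible modulo $p$. Hence a further iterate $\varphi^r$ is the identity modulo $p$. For such a map, Poonen's theorem \cite{Po} provides $G\in\ZZ_p\langle u,T\rangle^d$ with $G(u,j)=\varphi^{rj}(u)$ for $j\ge0$. The identity $G(u,T+1)=\varphi^r(G(u,T))$ extends this to all $j\in\ZZ$.

Let $\mathcal A$ be the ring of sequences $\ZZ\to\operatorname{Frac}\Lambda$ that are restrictions of elements of $\QQ_p\langle T\rangle$. Each Taylor coefficient of $x_i\circ\varphi^{rj}$ in $\widehat\cO=\kappa[[u]]$, as a function of $j$, belongs to $\mathcal A$. So for any polynomial $f$ in the $x_i$ with coefficients in $k$, the Taylor coefficients of $f\circ\varphi^{rj}$ belong to the $\kappa$-span of $\mathcal A$. A nonzero sequence in this span has finitely many zeros: expand it in a basis of $\kappa$ over $\operatorname{Frac}\Lambda$ and apply Strassman's theorem. Finally, $I$ is generated on the chart by such polynomials, and by Krull's theorem $J$ is defined by linear equations, each involving finitely many Taylor coefficients. The lemma follows.
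\end{proof}

\section{The case of a non-dense orbit}

This section uses the induction hypothesis on $d$.

\begin{proposition}\label{nondense}
Every point $z\in X$ with $\Omega(z)\ne X$ is tame.
\end{proposition}

The difficulty is that $\Omega(z)$ may lie in the base locus of the spaces $V_n$, so that we cannot simply restrict $A$ to it.

\begin{proof}
By \eqref{veronese} we may assume that $Y=\Omega(z)$ is irreducible and that Lemma \ref{padic} holds with $r=1$ at its generic point $\eta$.

Choose an invertible subsheaf $L\subset K$ with $V_i\subset H^0(X,L)$ for $0\le i\le\delta$. Then $V_n\subset H^0(X,L_n)$ for all $n$, and $I_n=\cR_nL_n^{-1}$ is a nonzero ideal sheaf. We have
\[
I_n=\sum I_{i_1}\cdot\sigma^{i_1}I_{i_2}\cdots\sigma^{i_1+\dots+i_{l-1}}I_{i_l},
\]
where the sum runs over the decompositions $n=i_1+\dots+i_l$ with $1\le i_j\le\delta$. With the same range of summation, define the invariant ideals
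\[
\fa_i=\sum_{m\in\ZZ}\sigma^mI_i\quad(1\le i\le\delta),\qquad
\fc_n=\sum\fa_{i_1}\cdots\fa_{i_l}\supset I_n .
\]
The commutative graded $\cO_X$-algebra $\bigoplus\fc_n$ is finitely generated. So there is $s\ge1$ with $\fc_{sn}=\fc_s^n$ for all $n$.

Let $\pi:X'\to X$ be the blow-up of the nonzero invariant ideal
\[
\fb=I_Y\,\fc_s\,\fa_1\cdots\fa_\delta ,
\]
where $I_Y$ is the ideal of $Y$. The automorphism $\varphi$ lifts to $X'$, and each factor of $\fb$ becomes invertible. Let $E\subsetneq X'$ be the invariant closed set defined by $\fb$, and put $L'=\fc_sL_s\cO_{X'}$. Since $I_{sn}\subset\fc_s^n$, we have
\[
A^{(s)}\subset B(X',L',\varphi^s).
\]

\emph{Step 1. The space $V_s$ generates $L'$ at every periodic point $\eta'\in X'$ such that $\eta\in\overline{\{\pi(\eta')\}}$.}

Let $q$ be the period of $\eta'$, and write $\cO'=\cO_{X',\eta'}\supset\cO_{X,\eta}$. Fix $i$ and $m_0$. By Lemma \ref{padic}, the sum of the ideals $(\sigma^mI_i)\cO'$ for $m\in m_0+q\ZZ$ is $\fa_i\cO'$. This is a principal ideal of a local ring, so it equals one of the summands. Now $\sigma^q$ preserves both $\cO'$ and $\fa_i$, hence $(\sigma^{m_0}I_i)\cO'=\fa_i\cO'$. As $i$ and $m_0$ are arbitrary, $I_s\cO'=\fc_s\cO'$, which is the claim.

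\medskip

Every point in the orbit of $z$ has a $\varphi^s$-orbit that is dense in $Y$. By \eqref{veronese} we may therefore replace $(A,\varphi)$ by $(A^{(s)},\varphi^s)$. Thus $A\subset B(X',L',\varphi)$, and Step 1 applies to $V_1$. Write $\cR'=\cR_{X'}$.

\medskip

\emph{Step 2. Every point $z'\in E$ with $z\in\overline{\{\pi(z')\}}$ is tame.}

Let $Y'$ be a component of $\Omega(z')$. It lies in $E$, so $\dim Y'<d$. The closed set $\pi(Y')$ is periodic and contains a point of the orbit of $z$, so it contains $Y$. By Step 1, $V_1$ generates $L'$ at the generic point of $Y'$. By \eqref{dml}, it generates $L'$ at $\varphi^n(z')$ for all large $n$.

The ideals $(\cR'_nL_n'^{-1})_{z'}$ therefore increase for large $n$, and they stabilize to an ideal $\ff$. In large degrees,
\[
\cR'(z')_n=(\ff/\fm_{z'}\ff)\otimes L'_n(z'),
\]
and this space is killed by every homogeneous element of $A$ that vanishes, as a section, at $\varphi^n(z')$.

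Choose $q$ such that $\varphi^q$ fixes the components of $\Omega(z')$. In large degrees, each $\cR'(z')^{(q,i)}$ is then a module over the image of $A^{(q)}$ in $B(Y',L'_q|_{Y'},\varphi^q)$, where $Y'$ is a component containing $\varphi^i(z')$. This image is right noetherian, so its modules are tame by induction on $d$.

\medskip

\emph{Step 3. The point $z$ is tame.}

Put $S=\bigoplus_l\fb_z^l$, so that $\Proj S=X'\times_X\Spec\cO_{X,z}$. The restriction of $\cR'$ to this scheme is associated with the cyclic $S\otimes A$-module $\bigoplus_l\fb_z^l\cR_z$. By Lemma \ref{serre}(c), there is $l\ge1$ with $H^0(\Proj S,\fb^l\cR')=\fb_z^l\cR_z$. Hence
\[
\cR_z/\fb_z^l\cR_z\subset H^0(\Proj S,\cR'/\fb^l\cR').
\]
The right-hand side is tame by Step 2 and Lemma \ref{devissage}. Since $z\in Y$ we have $\fb_z\subset\fm_z$, so $\cR(z)$ is a quotient of the left-hand side.
\end{proof}

\section{The case of a dense orbit}

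In this section $\Omega(z)=X$. By \eqref{dml}, for any $f\in K^*$ and any invertible subsheaf $N\subset K$,
\begin{equation}\label{unit}
\sigma^m(f)\in\cO_{X,z}^*\quad\text{and}\quad(\sigma^mN)_z=\cO_{X,z}\qquad\text{for }m\gg0 .
\end{equation}
The Main Theorem follows from Proposition \ref{nondense} and the next statement.

\begin{proposition}\label{dense}
Every point $z\in X$ with $\Omega(z)=X$ is tame.
\end{proposition}

We use two vanishing theorems. The first is due to Fujita \cite[Theorem 1.4.35]{La}: for a coherent sheaf $F$ there is a very ample $H$ such that $H^q(X,F\otimes H\otimes N)=0$ for all $q>0$ and all nef line bundles $N$.

The second is due to Keeler \cite[Theorem 1.3]{Ke}. Let $\psi$ be an automorphism whose eigenvalues on the group $N^1(X)$ of numerical divisor classes are roots of unity. Let $H$ be ample and $F$ coherent. Then $F\otimes H\otimes\psi^*H\otimes\cdots\otimes(\psi^{j-1})^*H$ has no higher cohomology for $j\gg0$. By Castelnuovo--Mumford regularity, it is also globally generated for $j\gg0$.

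We first show that $A$ contains very positive complete linear systems.

\begin{lemma}\label{key}
Let $F$ and $G$ be line bundles on $X$. For every sufficiently large $n$ there are $m>n$ and an invertible subsheaf $N\subset K$ such that
\[
H^0(X,N)\subset\sigma^n(V_{m-n}),\qquad N_z=\cO_{X,z},\qquad
N\otimes F^{-1}\otimes(\varphi^m)^*G^{-1}\ \text{is nef.}
\]
\end{lemma}

\begin{proof}
Let $C\subset X$ be a smooth complete intersection curve of very ample divisors, with $C=X$ if $d=1$. Let $H\subset K$ be a very ample sheaf given by Fujita's theorem for the ideal of $C$, and put $U=H^0(X,H)$. By \eqref{ore} we may rescale $H$ so that $U\subset V_s$ for some $s$. Put
\[
\tau=\sigma^s,\qquad H_j=H\cdot\tau H\cdots\tau^{j-1}H,\qquad B_j=H^0(X,H_j).
\]

We check that Keeler's theorem applies. We have $H_j\subset\cR_{js}$, and $H^0(X,\cR)$ is a finitely generated $A$-module by Lemma \ref{serre}. So $\dim B_j$ grows subexponentially \cite{SZ}. Since $B_j$ surjects onto $H^0(C,H_j|_C)$, Riemann--Roch on $C$ shows that $\deg_C(\tau^jH)$ grows subexponentially too. On the nef cone $\deg_C$ is comparable to a norm, and $H$ lies in the interior of this cone. Hence the spectral radius of $\tau$ on $N^1(X)$ is at most $1$. By Kronecker's theorem the eigenvalues of $\tau^{\pm1}$ are roots of unity.

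Apply Keeler's theorem to the kernel of $U\otimes\cO_X\to H$. It gives $j_0$ such that $B_{j+1}=U\,\tau(B_j)$ for $j\ge j_0$. By \eqref{ore} there are $c\in K^*$ and $s'$ with $cB_{j_0}\subset V_{s'}$. For every $j\ge1$ we then have
\[
\tau^j(c)\,B_{j+j_0}=U\,\tau(U)\cdots\tau^{j-1}(U)\,\tau^j(cB_{j_0})\subset V_{js+s'} .
\]
Set $m=n+js+s'$ and $N=\sigma^n\bigl(\tau^j(c)H_{j+j_0}\bigr)$. The first required property holds. By \eqref{unit}, the second holds for all $j$ once $n$ is large.

Fix such an $n$ and write $j+j_0=j_1+j_2$. Then $N\cong\sigma^nH_{j_1}\otimes\sigma^n\tau^{j_1}H_{j_2}$. By Keeler's theorem, $\sigma^nH_{j_1}\otimes F^{-1}$ is globally generated for $j_1\gg0$. Moreover
\[
\sigma^{-m}\bigl(\sigma^n\tau^{j_1}H_{j_2}\bigr)=\sigma^{-s'}\tau^{j_0}\bigl(\tau^{-1}H\cdots\tau^{-j_2}H\bigr).
\]
By Keeler's theorem for $\varphi^{-s}$, the tensor product of this sheaf with $G^{-1}$ is globally generated for $j_2\gg0$. This gives the third property.
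\end{proof}

We prove Proposition \ref{dense} by induction on $e=\dim Z$, where $Z=\overline{\{z\}}$. In view of Proposition \ref{nondense}, we may assume that all points whose closure has dimension less than $e$ are tame. We call an admissible family \emph{negligible} if its support lies in $Z\setminus\{z\}$. By Lemma \ref{devissage}, negligible families have tame cohomology.

By \eqref{unit}, applied to generators of $A$, there is $m_0\ge0$ such that $\sigma^m(V_j)\subset\cO_{X,z}$ for all $m\ge m_0$ and all $j$. Since $1\in V_j$, we have $(\sigma^m\cR_j)_z=\cO_{X,z}$. Define the $A$-module
\[
P_z=\bigoplus_{n\ge m_0}k(z),
\]
on whose component of degree $n$ the element $v\theta^j$ acts as multiplication by the value of $\sigma^n(v)$ at $z$. We also view $P_z$ as a constant sheaf on $Z$. Every family contained in this sheaf is admissible, because its stalks are quotients of finite sums of stalks of the subfamilies $\sigma^m\cR\subset\cR$, $m\ge m_0$.

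\begin{lemma}\label{simple}
For every nonzero submodule $J\subset P_z$, the quotient $P_z/J$ is tame.
\end{lemma}

\begin{proof}
Multiplication by an element of $k(z)^*$ is an automorphism of $P_z$. So we may assume that $J$ contains the element $1$ in some degree, and hence in all large degrees $n$.

By Lemma \ref{serre}(a), the family $\cR$ has a resolution $\mathcal E_\bullet$ in which $\mathcal E_0=\cO_X\otimes A$ and each $\mathcal E_i$ is a finite sum of families $\cO_X(-b)\otimes A(-j)$ with $b\ge0$. Let $b_0$ bound the integers $b$ that occur for $i\le d$. Apply Lemma \ref{key} with $G=\cO_X(b_0)$, with $F$ given by Fujita's theorem for $I_Z\oplus\cO_Z$, and with $n$ large. We obtain $m$ and $N$ such that
\begin{equation}\label{vanish}
H^1(X,I_Z\otimes N)=0,\qquad H^q\bigl(Z,N\otimes(\varphi^m)^*\cO_X(-b)|_Z\bigr)=0
\end{equation}
for $q>0$ and $0\le b\le b_0$.

Let $\cJ\subset P_z$ be the image of the family $N\cdot\sigma^m\cR$ under evaluation at $z$. Consider the natural map
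\[
\mu:H^0(X,N)\otimes A(-m)\longrightarrow H^0(Z,\cJ)\subset P_z .
\]
Its image lies in $J$, because $H^0(X,N)\,\sigma^m(V_j)\subset\sigma^n(V_{m-n+j})$. It is therefore enough to show that the cokernel of $\mu$ and the module $P_z/H^0(Z,\cJ)$ are tame.

Consider the complex $\cC_\bullet=\cO_Z\otimes N\otimes(\varphi^m)^*\mathcal E_\bullet$, with degrees shifted by $m$. Its homology families are $\cT_i=\Tor_i^{\cO_X}(\cO_Z,N\cdot\sigma^m\cR)$. They are admissible, as one sees by resolving $\cO_Z$ instead. Every component of $N\cdot\sigma^m\cR$ is free of rank one at $z$. So $\cT_i$ is negligible for $i\ge1$, and so is the kernel of the surjection $\cT_0\to\cJ$. In particular $H^0(\cT_0)\to H^0(\cJ)$ has tame cokernel.

By \eqref{vanish}, the source of $\mu$ surjects onto $H^0(\cC_0)$, and $\cC_1,\dots,\cC_d$ have no higher cohomology. Let $\mathcal B_i\subset\mathcal Z_i\subset\cC_i$ be the boundaries and the cycles. The cokernel of $H^0(\cC_0)\to H^0(\cT_0)$ embeds in $H^1(\mathcal B_0)$. For $1\le i\le d$ we have $H^i(\mathcal B_{i-1})\cong H^{i+1}(\mathcal Z_i)$, and there is an exact sequence
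\[
H^{i+1}(\mathcal B_i)\longrightarrow H^{i+1}(\mathcal Z_i)\longrightarrow H^{i+1}(\cT_i).
\]
Since $H^{d+1}(\mathcal B_d)=0$, descending induction shows that $H^1(\mathcal B_0)$ is tame. Hence the cokernel of $\mu$ is tame.

Finally, let $J'\subset P_z$ be a finitely generated submodule, and put $\cJ'=\cJ+\cO_ZJ'$. In degrees at least $m$ the stalk of $\cJ$ at $z$ is all of $k(z)$, so $(\cJ'/\cJ)_{\ge m}$ is negligible. The image of $J'$ in $P_z/H^0(\cJ)$ embeds in $H^0(\cJ'/\cJ)$, and is therefore tame.
\end{proof}

We now work in the quotient
\[
\mathbf W=\QQ((t))/\QQ(t),
\]
which is a vector space over $\QQ(t)$. Let $J$ and $J'$ be nonzero finitely generated submodules of $P_z$. By Lemma \ref{simple}, the series $h_J$, $h_{J+J'}$ and $h_{J'}$ have the same class in $\mathbf W$. We denote this class by $h_z$; it does not depend on $m_0$. In large degrees, the isomorphism $\sigma:k(\varphi(z))\to k(z)$ gives a module isomorphism $P_{\varphi(z)}\to P_z$ that raises degrees by one. Hence
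\begin{equation}\label{shift}
h_z=t\,h_{\varphi(z)} .
\end{equation}

\begin{lemma}\label{euler}
The class $h_z$ is represented by the series $\sum_n\chi(X,\cO_Z\otimes^{\mathbf L}\cR_n)\,t^n$.
\end{lemma}

\begin{proof}
For a family $\cM$ on $X$, let $\chi(\cM)\in\mathbf W$ be the class of $\sum_n\chi(X,\cM_n)t^n$. It is additive and depends only on large degrees. It vanishes on negligible families, whose cohomology is tame and finitely generated.

Let $\cJ\subset P_z$ be a nonzero family. Embed $\cO_Z(l)$ in $k(z)$ so that it contains $\cO_Z$. Then $\cO_Z(l)\cJ/\cJ$ is negligible. For $l\gg0$, the family $\cO_Z(l)\cJ$ has no higher cohomology, and its global sections form a nonzero finitely generated submodule of $P_z$. Thus $\chi(\cJ)=h_z$.

Next, let $\cM$ be an admissible family of $\cO_Z$-modules with $\cM_z\cong P_z^{\oplus\beta}$ in large degrees. After truncation, the map from $\cM$ to the constant sheaf $P_z^{\oplus\beta}$ has negligible kernel. Its image has a filtration whose $\beta$ factors are nonzero families contained in $P_z$. Thus $\chi(\cM)=\beta h_z$.

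The fractional ideals $(\cR_n)_z$ increase with $n$. For $n\ge m_0+\delta$ we have
\[
V_n=\sum_{i=1}^{\delta}V_{n-i}\,\sigma^{n-i}(V_i)\subset V_{n-1}\cO_{X,z},
\]
so they stabilize to a nonzero fractional ideal $\ff$. In large degrees, the stalk at $z$ of the admissible family $\Tor_i^{\cO_X}(\cO_Z,\cR)$ is therefore $P_z^{\oplus\beta_i}$, where $\beta_i$ is the $i$-th Betti number of $\ff$. The ring $\cO_{X,z}$ is regular and $\ff$ has rank one, so $\sum(-1)^i\beta_i=1$. Taking the alternating sum over $0\le i\le d$ proves the lemma.
\end{proof}

We can now finish. By Hirzebruch--Riemann--Roch, the series in Lemma \ref{euler} depends linearly on the numerical equivalence class of $\operatorname{ch}(\cO_Z)$. Rational cycles on $X$ modulo numerical equivalence form a finite-dimensional vector space. So, as $z$ ranges over all points with dense orbit and $e$-dimensional closure, the classes $h_z$ span a \emph{finite-dimensional} $\QQ$-subspace of $\mathbf W$.

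By \eqref{shift}, this subspace is stable under multiplication by $t$. It is thus killed by a nonzero polynomial in $t$, and since $\mathbf W$ is a $\QQ(t)$-vector space, it is zero.

Every finitely generated submodule of $P_z$ therefore has a rational Hilbert series. Together with Lemma \ref{simple}, this shows that $P_z$ is tame. In large degrees $\cR(z)\cong P_z^{\oplus\beta_0}$, so $z$ is tame. This proves Proposition \ref{dense} and the Main Theorem. \qed

\section{Some examples}

\begin{example}
Let $g\in\mathrm{GL}_{d+1}(k)$ act on $k[x_0,\dots,x_d]$, and let $W$ be any space of forms of a fixed degree. The products
\[
V_n=W\cdot g(W)\cdots g^{n-1}(W)
\]
define a subalgebra $A$ of a twisted coordinate ring of $\PP^d$. When $g$ is a very general diagonal matrix and $W$ consists of the linear forms vanishing at a general point, these are the algebras of \cite{Ro}. The theorem shows that $\dim V_n$ is eventually a quasi-polynomial whenever $A$ is right noetherian, whatever the dimension and the scheme structure of the base locus of $W$.
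\end{example}

Finite generation cannot replace the noetherian hypothesis, even for algebras of polynomial growth.

\begin{example}
Let $V=k^3$, put $v(i)=(1,i,i^2)$, and let $\sigma$ be the linear map with $\sigma v(i)=v(i+1)$. There is a $\sigma$-invariant linear form $\beta$ on $V^{\otimes3}$ such that
\[
\beta\bigl(v(i)\otimes v(j)\otimes v(l)\bigr)=l-j-(j-i)^2 .
\]
Give $k\oplus V$ the ring structure with $V^2=0$, and put $C=(k\oplus V)^{\otimes3}/\ker\beta$. Write $v_r(i)\in C$ for the vector $v(i)$ in the $r$-th factor. Let $X=\Spec C\times(\PP^1)^3$, and extend $\sigma$ by $\sigma(x_r)=x_r+1$ on the three affine coordinates. The four elements
\[
\theta,\qquad v_r(0)\,x_r^{-1}\theta\quad(r=1,2,3)
\]
generate a subalgebra $A$ of the corresponding twisted coordinate ring of $(X,\cO(1,1,1))$.

The space $V_n$ is spanned by the products $\prod_{r\in S}v_r(i_r)/(x_r+i_r)$, where $S\subset\{1,2,3\}$ and the $i_r$ are distinct integers in $[0,n)$. The nonzero products are linearly independent. A product vanishes exactly when $S=\{1,2,3\}$ and $i_3-i_2=(i_2-i_1)^2$. Hence
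\[
\dim A_n=1+3n+3n(n-1)+n(n-1)(n-2)-\nu(n),
\]
where
\[
\nu(n)=\sum_{a\ge1}\max(n-a-a^2,0)+\sum_{a\ge2}\max(n-a^2,0)\sim\tfrac43\,n^{3/2}.
\]
So $\dim A_n$ has polynomial growth but is not eventually a quasi-polynomial, and $h_A$ is not rational. By the Main Theorem, $A$ is not right noetherian.
\end{example}

The last example marks the limit of the method.

\begin{example}\label{ex3}
Rogalski and Sierra \cite{RSi} construct noetherian graded subalgebras of $k(u,v)[\theta;\sigma]$ for which $\sigma$ is not induced by an automorphism of any projective model of $k(u,v)$. Their Hilbert series is $1/(1-t)^4$, but our theorem does not apply to them. Lemma \ref{key} needs all the sheaves $\sigma^mH$ to be ample on one and the same variety. We do not know the answer to Question \ref{q1} for general noetherian subalgebras of $K[\theta;\sigma]$ when $\sigma$ is only birational.
\end{example}

\end{document}
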